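\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newenvironment{enumeratea}{\begin{enumerate}[\upshape (a)]}{\end{enumerate}}
\newcommand{\gp}{^{\mathrm{gp}}}
\newcommand{\rt}[2]{\sqrt[#1]{#2}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\smallskip\emph{#1.}}
\newcommand{\cO}{\mathscr O}\newcommand{\cG}{\mathscr G}\newcommand{\cH}{\mathscr H}
\newcommand{\cF}{\mathscr F}\newcommand{\cT}{\mathscr T}\newcommand{\cL}{\mathscr L}
\newcommand{\NN}{\mathbb N}\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}
\newcommand{\id}{\mathrm{id}}
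\DeclareMathOperator{\Par}{Par}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{supp}\DeclareMathOperator{\Div}{Div}

\begin{document}

\title[Recovering logarithmic schemes]{Recovering logarithmic schemes from\\ parabolic sheaves and from finite root stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Talpo and Vistoli proved that a fine saturated logarithmic scheme is determined by its infinite root stack. We prove that in the quasi-separated case it is already determined by the abelian category of parabolic sheaves, without the tensor product, and we classify all equivalences between these categories. We also find exactly which finite root stacks can replace the infinite one, and exactly which saturated monoids can replace the finitely generated ones.
\end{abstract}

\maketitle
\tableofcontents

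\section{Introduction}

\subsubsection*{Root stacks}
With a fine saturated (fs) logarithmic scheme $X$ and an integer $n\geq2$, Borne and Vistoli \cite{BV} associate the root stack $\rt nX$. Its quasi-coherent sheaves are the parabolic sheaves on $X$ whose weights have denominator $n$, and we denote their category by $\Par_nX$. Talpo and Vistoli studied the limit $n=\infty$ and showed that it loses no information: isomorphisms $Y\to X$ correspond bijectively to isomorphism classes of equivalences $\rt\infty Y\to\rt\infty X$ \cite[Corollary 5.23, Theorem 5.24]{TV}.

Their proof recognizes a section of the characteristic sheaf as a system of roots, of all orders, of a line bundle with a section. It relies on the tensor product, on roots of unbounded order, and on the finite generation of the monoids. Here we dispense with the first, and determine how far each of the other two can be weakened.

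\subsubsection*{Reconstruction from parabolic sheaves}
Our main result (Theorem~\ref{thm:main}) contains the following statement.

\begin{quote}\itshape
If $X$ and $Y$ are quasi-separated fs logarithmic schemes, every equivalence of categories $\Par_\infty X\simeq\Par_\infty Y$ canonically induces an isomorphism of logarithmic schemes $X\simeq Y$.
\end{quote}

No base ring is fixed, and there is no noetherian, reducedness or logarithmic smoothness hypothesis. For quasi-compact $X$ the same holds for $\Par_n$, as soon as $n$ exceeds an explicit bound depending only on the characteristic monoids of $X$. If these are free, $n=2$ is enough. It follows that a quasi-compact quasi-separated $X$ is also determined by the category of finitely presented modules on its Kummer-flat site (Corollary~\ref{cor:kfl}).

We then describe all the equivalences $\Par_\infty X\simeq\Par_\infty Y$. Each is, in a unique way, the composite of an isomorphism of logarithmic schemes, a reparametrization of the parabolic weights, and a twist by a line bundle (Theorem~\ref{thm:all}).

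\subsubsection*{Finite root stacks}
We give a finite combinatorial condition on a sharp fs monoid, called \emph{$n$-rigidity}. If the characteristic monoids of $X$ satisfy it, then for all fs $Y$ the groupoid of equivalences $\rt nY\to\rt nX$ is the set of isomorphisms $Y\to X$. For every monoid that does not satisfy it, this fails over some artinian ring (Theorem~\ref{thm:finite}). For instance, the monoid of the singularity $xy=z^m$ is $n$-rigid if and only if $n>m$.

\subsubsection*{Monoids that are not finitely generated}
Call a saturated monoid $P$ \emph{uniformly archimedean} if for every $p\in P$ there is an $m>0$ such that
\[
g\in P\gp\ \text{ and }\ p+mg\in P\quad\Longrightarrow\quad g\in P .
\]
Examples are the non-negative elements of any group of bounded $\ZZ$-valued functions on a set; these include all sharp fs monoids and all sharp Krull monoids. We prove that the logarithmic schemes locally modeled on a sharp saturated monoid $P$ are determined by their infinite root stacks, or by their parabolic sheaves, if and only if $P$ is uniformly archimedean (Theorem~\ref{thm:nonfine}).

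The criteria of Theorems \ref{thm:finite} and \ref{thm:nonfine} are necessary and sufficient. We do not claim that the bound on $n$ for the abelian categories $\Par_n$ is optimal, although for $xy=z^m$ it is within one of the truth.

\subsubsection*{The connection with earlier work}
For trivial logarithmic structures our main result is the theorem of Gabriel \cite{Ga} and Rosenberg, in the form proved by Gabber \cite{Br}. That theorem has been extended to twisted sheaves and algebraic spaces \cite{An,CG}, but it is false for stacks; see \cite{CG,Pe}. Ito and Olander \cite{IO} reconstruct smooth proper tame stacks with trivial generic stabilizer from their derived categories, under a hypothesis on the canonical bundle. Root stacks, however, are in general non-reduced and have non-trivial generic stabilizers.

Our method is to call a map of line bundles on $\rt nX$ \emph{short} if it is a basis of its $\Hom$ module. The logarithmic structure then appears as the monoid of loops in the category presented by the short maps. The weights of short maps form the set $\Delta^0_P$ of \cite[\S5.1]{TV}. This is also the polytope that computes the toric $F$-signature \cite{VK}, and the chambers used in the definition of $n$-rigidity are those of conic modules \cite{FMS}. Our counterexamples adapt the standard test for free summands by means of an injective hull. The recovery of functions from centers of quotient categories is Gabriel's idea, and Proposition~\ref{prop:W} is a periodic, rational variant of known results on order isomorphisms of cones \cite{AS}.

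\subsection*{Description of content}
Section~\ref{sec:prelim} sets up the local models and the combinatorics. In Section~\ref{sec:main} we recover a logarithmic scheme from its parabolic sheaves, and in Section~\ref{sec:all} we classify the equivalences. Section~\ref{sec:range} contains the two exact criteria.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and conventions}
Every logarithmic scheme is assumed to have, \'etale locally, a chart $P\to\cO$, where $P$ is a saturated monoid and $P\gp$ is torsion-free. We fix $n\in\{2,3,\dots,\infty\}$. \emph{When $n$ is finite, all logarithmic schemes are fs.} Given $P$, we always write $Q=\frac1nP$; for $n=\infty$ this means $P_\QQ=\bigcup_m\frac1mP$. For sharp $P$ we set $P^+=P\smallsetminus\{0\}$.

Let $\alpha\colon M\to\cO_X$ be the logarithmic structure of $X$, and set $A=M/\cO_X^\times$ and $B=\frac1nA$. By \cite[\S3.1]{BV}, $\alpha$ is equivalent to a symmetric monoidal functor $a\mapsto(L_a,t^a)$ from $A$ to the stack $\Div$ of line bundles with a section. A section of $M\gp$ is a pair $(a,\tau)$, with $a\in A\gp$ and $\tau\colon L_a\simeq\cO$. It lies in $M$ when $a\in A$, and then $\alpha(a,\tau)=\tau(t^a)$.

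The root stack $\pi\colon\rt nX\to X$ classifies the extensions of this functor to $B$. We write $b\mapsto(\Lambda_b,t^b)$ for the universal extension; the line bundles $\Lambda_v$ are then defined for all $v\in B\gp$. The category of quasi-coherent sheaves on $\rt nX$ is $\Par_nX$. For fs $X$, it is the category of parabolic sheaves by \cite[Theorem 6.1]{BV} and \cite[Theorem 7.3]{TV}. If $E$ is a line bundle, we set $\cH(E,F)=\pi_*(E^\vee\otimes F)$.

Schemes over $X$ carry the pulled-back logarithmic structure, and ``locally'' refers to the \'etale topology of $X$. The support $\supp E$ of an object of $\Par_nX$ is the set of $x\in X$ such that the pullback $E_x$ to $\Spec\cO_{X,x}$ is non-zero. For a map $\Spec R'\to\Spec R$ over $X$, the objects of $\Par_n\Spec R'$ are the $R'$-modules in the $R$-linear category $\Par_n\Spec R$.

\subsection{Local models}
Suppose that $X=\Spec R$ has a chart $P\to R$, and grade
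\[
C=R\otimes_{\ZZ[P]}\ZZ[Q]
\]
by $Q\gp/P\gp$. Then $\rt nX$ is the quotient of $\Spec C$ by the Cartier dual of $Q\gp/P\gp$. This is \cite[Corollary 3.13]{TV} in the fs case, and finite generation plays no role in it. Indeed, by \cite[Proposition 3.3]{BV}, an extension to $B$ is the same as an extension of the chart to a symmetric monoidal functor $Q\to\Div$. The line bundles of such a functor amount to a torsor under the Cartier dual, and its sections to an equivariant map from the torsor to $\Spec C$.

So $\Par_nX$ is the category of graded $C$-modules, $\pi_*$ takes the part of degree $0$, and $C_0=R$. The $\Lambda_v=C(v)$ are finitely generated projective generators, and $t^q$ is the monomial defined by $q\in Q$.

\begin{lemma}\label{lem:local}
Let $x$ be a geometric point of a logarithmic scheme $X$, with residue field $k$. Set $P=A_x$, so that $Q=B_x$.
\begin{enumeratea}
\item If $X$ is affine, $E\in\Par_nX$ is a vector bundle if and only if $\Hom(E,-)$ preserves colimits.
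\item Near $x$, every vector bundle is a direct sum of line bundles $\Lambda_v$.
\item Near $x$, the module $\pi_*\Lambda_v$ is generated by the monomials $t^q$ with $q\in Q\cap(v+P\gp)$, each defined up to a unit. In $\pi_*\Lambda_v\otimes k$, those with $q\in P^++Q$ vanish and the others form a basis.
\item $\Lambda_v$ is trivial near $x$ if and only if $v\in P\gp$.
\end{enumeratea}
In \textup{(c)}, generation is meant on the stalk at $x$.
\end{lemma}

\begin{proof}
Since $\pi_*$ preserves colimits, vector bundles have the property in (a). By adjunction, this property survives pullback to an affine scheme with a chart. There it says that $E$ is a summand of a finite sum of $\Lambda_v$'s. This proves (a). Over the strict henselization each $\End\Lambda_v$ is a local ring, so (b) follows from the Krull--Schmidt theorem and finite presentation.

For (c), localize a chart at the elements that are invertible at $x$. Its group of units acts freely on the monomials of a given degree, with set of orbits $Q\cap(v+P\gp)$. Passing to $k$ makes the monomials in each orbit proportional, and kills exactly the orbits in $P^++Q$. Finally, $t^q$ is nilpotent on the fiber for $q\neq0$, which gives (d).
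\end{proof}

\subsection{Short elements in saturated monoids}
For $q\in Q$, set
\[
I(q)=\{g\in P\gp\mid q-g\in Q\}.
\]
This set contains $-P$. We call $q$ \emph{short} if $I(q)=-P$, that is, if $Q\cap(q+P\gp)=q+P$. Let $S(P)\subseteq Q$ be the set of short elements. A summand of a short element is short. Hence, taking $n=\infty$, the monoid $P$ is uniformly archimedean if and only if, for every $q\in Q$, the element $q/m$ is short for all large $m$.

Suppose that $P$ is sharp and fs. Let $\ell_1,\dots,\ell_d\colon P\gp\to\ZZ$ be the primitive forms defining its facets, and set $\fl q=(\fl{\ell_i(q)})_i\in\NN^d$. Then $I(q)=\{g\mid \ell_i(g)\leq\fl{\ell_i(q)}\text{ for all }i\}$. Each of these bounds is attained: prescribe $\ell_i(g)$, and subtract from $g$ a large multiple of an interior element of the $i$-th facet. Therefore
\begin{equation}\label{eq:floor}
I(q)\subseteq I(q')\iff\fl q\leq\fl{q'},\qquad S(P)=\{q\in Q\mid\fl q=0\}.
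\end{equation}

For a subset $S\subseteq Q$, let $\Gamma(S)$ be the group, not assumed abelian, with generators $[s]$ for $s\in S$, and a relation $[s]=[s_1]\cdots[s_j]$ for each equality $s=s_1+\dots+s_j$ among elements of $S$. We say that $S$ \emph{presents} $Q$ if it generates $Q$ as a monoid and $\Gamma(S)\to Q\gp$ is an isomorphism.

For sharp fs $P$, choose a finite presentation of $P$ as a commutative monoid, with the irreducible elements as generators. Let $b(P)$ be the largest value taken by the $\ell_i$ on the irreducible elements, on the sums of two distinct ones, and on the degrees of the relations. (The degree of a relation is the common value of its two sides.) We choose the presentation that makes $b(P)$ smallest. Thus $b(\NN^r)\leq1$.

\begin{lemma}\label{lem:presents}\hfil
\begin{enumeratea}
\item Let $n=\infty$. If, for every $q\in Q$, the set $S$ contains $q/m$ for all large $m$, then $S$ presents $Q$.
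\item If $P$ is sharp and fs and $b(P)<n<\infty$, then $S(P)$ presents $Q$.
\end{enumeratea}
\end{lemma}

\begin{proof}
Generation is clear in both cases. It is enough to find a homomorphism $\theta\colon Q\to\Gamma(S)$ with $\theta(s)=[s]$ for $s\in S$, since its extension to $Q\gp$ is then the required inverse.

In (a), set $\theta(q)=[q/m]^m$ for $m$ large. This does not depend on $m$, because $[q/m]=[q/mm']^{m'}$. It is a homomorphism, because $[q/m][q'/m]=[(q+q')/m]=[q'/m][q/m]$ for large $m$. In (b), set $\theta(h/n)=[h/n]$ for $h\in P$ irreducible. By \eqref{eq:floor} and the definition of $b(P)$, these elements commute and satisfy the relations of $P$. In both cases $\theta(s)=[s]$ is a defining relation of $\Gamma(S)$.
\end{proof}

\begin{definition}
A logarithmic scheme $X$ is \emph{$\infty$-admissible} if it has local charts by uniformly archimedean monoids. For finite $n$, it is \emph{$n$-admissible} if $n>b(A_x)$ for all geometric points $x$.
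\end{definition}

An fs logarithmic scheme is $\infty$-admissible. If it is quasi-compact, only finitely many monoids $A_x$ occur, so it is $n$-admissible for all large $n$.

\begin{definition}
Let $n<\infty$. A sharp fs monoid $P$ is \emph{$n$-rigid} if the following hold, with $S=S(P)$.
\begin{enumerate}[\upshape (R1)]
\item The abelianization of $\Gamma(S)$ maps isomorphically to $Q\gp$.
\item $T=Q$ is the only submonoid of $Q$ containing $S$ such that
\begin{equation}\label{eq:division}
a\in Q,\quad s\in S,\quad \fl a=\fl{a+s},\quad a+s\in T\quad\Longrightarrow\quad a\in T.
\end{equation}
\end{enumerate}
\end{definition}

Both conditions can be checked in finitely many steps. Indeed $S$ is finite, and whether an irreducible $q$ is forced to lie in $T$ depends only on the finitely many $q'$ with $\fl{q'}\leq\fl q$.

\section{Logarithmic schemes from parabolic sheaves}\label{sec:main}

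We state the results first. They are proved in \S\ref{subsec:proofs}, after the logarithmic structure and the underlying scheme have been treated separately.

\begin{theorem}\label{thm:main}
Let $X$ and $Y$ be quasi-separated logarithmic schemes. Assume that $X$ is $n$-admissible, and, if $n=\infty$, that $Y$ is too. Then every equivalence of categories $\Phi\colon\Par_nX\to\Par_nY$ determines an isomorphism of logarithmic schemes $f_\Phi\colon X\to Y$. It depends only on the isomorphism class of $\Phi$, it is compatible with composition, and $f_\Phi=f$ when $\Phi=f_*$ for an isomorphism $f$.
\end{theorem}

\begin{corollary}\label{cor:kfl}
Two quasi-compact and quasi-separated fs logarithmic schemes are isomorphic if the categories of finitely presented modules on their Kummer-flat sites are equivalent.
\end{corollary}

\subsection{Logarithmic arrows and short morphisms}

\begin{definition}
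Let $E$ and $F$ be line bundles on $\rt nU$, with $U$ \'etale over $X$. A \emph{logarithmic arrow} from $E$ to $F$ is a pair $\gamma=(v,\iota)$, where $v\in B\gp(U)$ is the \emph{weight} and $\iota\colon\Lambda_v\otimes E\simeq F$. It is \emph{effective} if $v\in B(U)$. In that case its \emph{value} is the morphism $|\gamma|=\iota\circ(t^v\otimes1)\colon E\to F$.

A morphism $f\colon E\to F$ is \emph{short} if $\cH(E,F)$ is a free $\cO_U$-module with basis $f$.
\end{definition}

Logarithmic arrows, or simply arrows, form sheaves $\cG(E,F)$. They are composed by adding weights, which makes $\cG$ a groupoid, and values respect composition. The arrows of weight $0$ are the isomorphisms, and two arrows from $E$ to $F$ of equal weight differ by a unit of $\cO_U$. By Lemma~\ref{lem:local}, $\cG(E,F)$ is locally non-empty, and
\begin{equation}\label{eq:loops}
\cG(E,E)=M\gp,
\end{equation}
compatibly with conjugation by arrows. Under \eqref{eq:loops} the effective arrows form $M$, and the value map is $\alpha$.

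So $\cG$ contains the logarithmic structure, but its definition uses the tensor product. Shortness does not.

\begin{lemma}\label{lem:lift}
A short morphism $f$ is the value of a unique effective arrow $\wt f$. In particular, if $f=f_j\cdots f_1$ and all these morphisms are short, then $\wt f=\wt f_j\cdots\wt f_1$.
\end{lemma}

\begin{proof}
Since $f$ is non-zero on every geometric fiber, Lemma~\ref{lem:local}(c) determines the weight of such an arrow. A unit $u$ with $uf=f$ is $1$, so uniqueness follows, and existence is a local question. The stalk of $\cH(E,F)$ is free of rank one over a local ring and is generated by values of effective arrows. So one of these values is a unit multiple of $f$, and we rescale the arrow.
\end{proof}

For a geometric point $x$, let $S_x\subseteq B_x$ be the set of $q$ such that $t^q\colon\cO\to\Lambda_q$ is short near $x$. An effective arrow has short value near $x$ if and only if its weight is in $S_x$. The local model shows that $S_x$ contains the images of the short elements of any chart around $x$.

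If $X$ is fs and $P=A_x$, then $S_x=S(P)$. One inclusion holds because $P$ is a chart near $x$. For the other, let $q\in S_x$. By Lemma~\ref{lem:local}(c), $q$ is the only element of $Q\cap(q+P\gp)$ outside $P^++Q$. As one can subtract elements of $P^+$ only finitely many times without leaving $Q$, we get $Q\cap(q+P\gp)=q+P$.

By Lemma~\ref{lem:presents}, it follows that $S_x$ presents $B_x$ whenever $X$ is $n$-admissible.

\begin{proposition}\label{prop:presentation}
If $X$ is $n$-admissible, the stalk $\cG_x$ is the groupoid with a generator $\wt f$ for each germ $f$ of a short morphism, and with the relations of Lemma~\ref{lem:lift}.
\end{proposition}

\begin{proof}
Let $\Pi$ be the groupoid so presented, let $R$ be the strict henselization at $x$, and set $P=A_x$. We show that $\Pi\to\cG_x$ is fully faithful. Isomorphisms are short, and so is the composite of an isomorphism with a short morphism. Up to equivalence, we may therefore keep in the presentation only one line bundle from each isomorphism class. The set of objects is then $Q\gp/P\gp$.

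The units $u\in R^\times$ give central automorphisms in $\Pi$, since $u\circ f$ and $f\circ u$ are the same short morphism. Modulo $R^\times$, there is one generator $\lambda\to\lambda+s$ for each $\lambda\in Q\gp/P\gp$ and $s\in S_x$. There is one relation for each $\lambda$ and each equality $s=s_1+\dots+s_j$ in $S_x$. So $\Pi/R^\times$ is the groupoid of the action of $\Gamma(S_x)$ on $Q\gp/P\gp$. On the other hand $\cG_x/R^\times$ is the groupoid of the action of $Q\gp$, and $\Gamma(S_x)=Q\gp$. Thus our functor is $R^\times$-equivariant, and bijective on $R^\times$-orbits of arrows. As $R^\times$ acts freely on the arrows of $\cG_x$, it is bijective on arrows.
\end{proof}

Recall that the center of an additive category is the endomorphism ring of its identity functor.

\begin{corollary}\label{cor:center}
If $X=\Spec R$ is $n$-admissible, the center of $\Par_nX$ is $R$.
\end{corollary}

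\begin{proof}
Since $\End\cO=R$, we must show that a central element $z$ vanishing on $\cO$ is zero. It acts on $R'$-modules in $\Par_nX$, hence on $\Par_nU$ for every affine \'etale $U\to X$, compatibly with pullback. On a line bundle it is multiplication by a function, and the functions at the two ends of a short morphism agree. By Proposition~\ref{prop:presentation} they all vanish. Since line bundles generate locally, $z=0$.
\end{proof}

\subsection{Linear equivalences}
Let $X$ and $X'$ have the same underlying scheme; primes indicate objects attached to $X'$. A \emph{linear equivalence} is an $\cO_X$-linear equivalence $\Phi$ between the stacks $U\mapsto\Par_nU$ and $U\mapsto\Par_nU'$ on the small \'etale site. It preserves vector bundles, by Lemma~\ref{lem:local}(a). It preserves line bundles, which by Lemma~\ref{lem:local}(b) are the vector bundles with indecomposable germs. Hence it preserves short morphisms.

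A \emph{lift} of $\Phi$ is a family of maps of sheaves $\wt\Phi\colon\cG(E,F)\to\cG'(\Phi E,\Phi F)$, compatible with restriction and composition, such that $\wt\Phi(\wt f)=\wt{\Phi f}$ for short $f$. By \eqref{eq:loops}, a lift induces a homomorphism $\phi\colon M\gp\to(M')\gp$. This is independent of $E$, and it is the identity on units.

If $X$ is $n$-admissible, then \emph{$\Phi$ has a unique lift}. Indeed, an arrow is locally a word in the $\wt f$ and their inverses. We apply $\Phi$ to each letter, and by Proposition~\ref{prop:presentation} the result does not depend on the word.

\begin{proposition}\label{prop:effective}
Assume either that $n=\infty$ and $X$, $X'$ are $\infty$-admissible, or that $n<\infty$ and every $A_x$ satisfies \textup{(R2)}. Let $\wt\Phi$ be a lift of a linear equivalence $\Phi$.
\begin{enumeratea}
\item If $\gamma$ is effective, then $\wt\Phi\gamma$ is effective and $|\wt\Phi\gamma|=\Phi|\gamma|$.
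\item $\phi$ restricts to an isomorphism of logarithmic structures $M\simeq M'$.
\end{enumeratea}
\end{proposition}

\begin{proof}
We work with germs at a geometric point $x$, and set $P=A_x$, $P'=A'_x$.

(a) Let $T\subseteq Q$ be the set of $q$ such that the statement holds for all arrows of weight $q$. It contains $S_x$, by the definition of a lift. It is a submonoid, since an arrow of weight $q+q'$ factors into arrows of weights $q$ and $q'$. This settles the case $n=\infty$.

For finite $n$ we verify \eqref{eq:division}. Let $\gamma\in\cG(E,F)$ and $\sigma\in\cG(F,F_1)$ have weights $a$ and $s$ as in \eqref{eq:division}. Since $I(a)=I(a+s)$, adding $s$ is a bijection from $Q\cap(a+P\gp)$ to $Q\cap(a+s+P\gp)$. So composition with $|\sigma|$ is an isomorphism $\cH(E,F)\to\cH(E,F_1)$. Hence composition with $|\wt\Phi\sigma|=\Phi|\sigma|$ is an isomorphism
\begin{equation}\label{eq:iso}
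\cH(\Phi E,\Phi F)\longrightarrow\cH(\Phi E,\Phi F_1).
\end{equation}
Let $a'$ and $s'$ be the weights of $\wt\Phi\gamma$ and $\wt\Phi\sigma$. We know that $s'$ and $a'+s'$ are in $Q'$. By Lemma~\ref{lem:local}(c) and the surjectivity of \eqref{eq:iso}, every element of $Q'\cap(a'+s'+(P')\gp)$ outside $(P')^++Q'$ lies in $s'+Q'$. Since $P'$ is fs, all elements of this set do. In particular $a'\in Q'$. Finally, $|\wt\Phi\gamma|$ and $\Phi|\gamma|$ have the same image under \eqref{eq:iso}, because $a+s\in T$; so they are equal. Thus $a\in T$, and $T=Q$ by (R2).

(b) By (a), $\phi$ restricts to a morphism of logarithmic structures. If $n=\infty$, the lift of $\Phi^{-1}$ gives an inverse, by the uniqueness of lifts.

Let $n<\infty$, and let $\gamma'\in\cG'(\Phi E,\Phi F)$ have irreducible weight $q'\in Q'$. As $n\geq2$, we have $q'\notin(P')^++Q'$. So $|\gamma'|$ belongs to the monomial basis of $\cH(\Phi E,\Phi F)\otimes k$. By (a), this space is spanned by the monomials $|\wt\Phi\gamma|$ with $\gamma$ effective. So some $\wt\Phi\gamma$ has weight $q'$, and after rescaling it equals $\gamma'$. Since $Q'$ is generated by irreducible elements, every effective arrow is the image of an effective arrow. Hence $P\to P'$ is surjective.

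There are $n^r$ isomorphism classes of germs of line bundles, where $r$ is the rank of $P\gp$. So $P\gp$ and $(P')\gp$ have equal rank. Thus $P\to P'$ is bijective, and so is $M_x\to M'_x$.
\end{proof}

\subsection{The underlying scheme}
A point of $X$ supports many simple objects, so the spectrum of $\Par_nX$ used in \cite{Br} is in general larger than $X$. We must show that an equivalence keeps these objects together.

\begin{proposition}\label{prop:base}
Under the hypotheses of Theorem~\ref{thm:main}, there is a unique isomorphism $g$ between the underlying schemes of $X$ and $Y$ such that, identifying them by $g$, the functor $\Phi$ comes from a linear equivalence.
\end{proposition}

\begin{proof}
For an affine open $U\subseteq X$, restriction to $U$ is exact. By quasi-separatedness, it has a fully faithful right adjoint. So $\Par_nU$ is the quotient of $\Par_nX$ by the localizing subcategory of objects vanishing on $U$ \cite[Ch.~III]{Ga}.

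For $x\in X$, pushforward identifies $\cF_x=\Par_n\Spec k(x)$ with a full subcategory of $\Par_nX$. It consists of the objects that are $k(x)$-modules on each affine open containing $x$ and vanish on the other affine opens. A subobject of such an object lies in $\cF_x$ if it is stable under $k(x)$. The vector bundles in $\cF_x$ are finitely generated and projective. They generate $\cF_x$, since a chart exists over a finite separable extension of $k(x)$.

\step{Step 1: indecomposable bundles on a fiber}
Let $F\in\cF_x$ be an indecomposable vector bundle. An endomorphism of $F$ satisfies its characteristic polynomial, whose coefficients are in $k(x)$. So it is nilpotent or invertible. By projectivity, $F$ is then not the sum of two proper subobjects in $\cF_x$. Being finitely generated, it has a largest proper subobject in $\cF_x$. Let $\overline F$ be the quotient.

Let $\cT\subseteq\Par_nX$ be a localizing subcategory not containing $\overline F$. We claim that every endomorphism of $F$ in $\Par_nX/\cT$ comes from $\End F$. The largest subobject $F_0\subseteq F$ lying in $\cT$ is stable under $k(x)$, so $F/F_0\in\cF_x$. Our endomorphism is represented by a map $F_1\to F/F_0$, where $F_1\subseteq F$ and $F/F_1\in\cT$. Since $\overline F\notin\cT$, we have $k(x)F_1=F$, that is, $(F_1)_x=F_x$. By adjunction the map extends to $F\to F/F_0$, and by projectivity it lifts to $F\to F$.

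\step{Step 2: the support of $\Phi F$}
Choose an affine open $V\subseteq Y$ with $\Phi\overline F|_V\neq0$. By Step 1, each $z\in\cO(V)$ acts on $\Phi F|_V$ as some $\theta\in\End F$, hence nilpotently or invertibly. The $z$ of the first kind form a prime ideal $y\in V$. They kill $\Phi\overline F|_V$, because a nilpotent $\theta$ is not surjective. A $z$ of the second kind satisfies on $\Phi F|_V$ a polynomial over $k(x)$ with non-zero constant term.

It follows that, for every non-zero subquotient $H$ of $F$ in $\cF_x$, the elements of $y$ act nilpotently on $\Phi H|_V$ and the others invertibly. So, with $Z=\overline{\{y\}}$,
\begin{equation}\label{eq:support}
V\cap\supp\Phi H\ \text{ is empty or equal to }\ V\cap Z.
\end{equation}
In particular $y\in\supp\Phi\overline F$, so the argument applies to every affine neighborhood of $y$. It always gives the same point, since the resulting point is a generization of $y$ in $\supp\Phi\overline F$.

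Let $W\supseteq Z$ be the union of these neighborhoods. As $\Phi F$ vanishes on $W\smallsetminus Z$, the endomorphisms $1$ on $W$ and $0$ on $Y\smallsetminus Z$ glue to a non-zero idempotent of $\Phi F$. This must be the identity, so $\supp\Phi F=Z$. Supports are stable under specialization, so \eqref{eq:support} gives $\supp\Phi H=Z$ for all $H$ as above. Moreover $\Phi\overline F\in\cF_y$.

\step{Step 3: the map on points}
If $\Hom(F,F')\neq0$, then $F$ and $F'$ have a common non-zero subquotient, so they give the same point $y$. If $y$ depended on $F$, the indecomposable bundles would therefore fall into two non-empty classes with no non-zero maps between them. The center of $\cF_x$ would then have a non-trivial idempotent, against Corollary~\ref{cor:center}. So we may set $g(x)=y$. Every non-zero $H\in\cF_x$ is a sum of quotients of indecomposable bundles, so $\supp\Phi H=\overline{\{g(x)\}}$.

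The same construction applies to $\Phi^{-1}$. If $n$ is finite, Corollary~\ref{cor:center} is not available for $Y$. But $Y$ is then fs, so any two non-zero bundles on a fiber have a non-zero map between them, by Lemma~\ref{lem:local}(b) and (c). Since $\Phi\overline F\in\cF_{g(x)}$, the map obtained from $\Phi^{-1}$ sends $g(x)$ to $x$. By symmetry, $g$ is bijective.

\step{Step 4: supports}
We claim that $\supp\Phi E=g(\supp E)$ for all $E$. By Step 3 and symmetry, it is enough to prove that if $E_x\neq0$, then the localizing subcategory generated by $E$ contains a non-zero object of $\cF_x$.

Let $(R,\mathfrak m)$ be the strict henselization at $x$, and let $e$ be a non-zero homogeneous element of the graded $C$-module $E_x\otimes R$. Then $Ce/\mathfrak mCe$ is non-zero, as it contains $Re/\mathfrak me$. Viewed over $\cO_{X,x}$, it is a subquotient of a direct sum of copies of $E_x$. Taking inverse images, we get a subquotient $H$ of a direct sum of copies of $E$, such that $H_x$ is a non-zero $k(x)$-module. The pushforward of $H_x$ to $X$ lies in $\cF_x$. It is the sum of the $k(x)$-multiples of the image of $H$, so it is the required object.

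\step{Step 5: the topology}
Let $Z\subseteq Y$ be closed, with radical ideal $J$. Then $E=\Phi^{-1}(\Phi\cO/J\Phi\cO)$ is a quotient of $\cO$, so its support is closed. By Step 4, this support is contained in $g^{-1}Z$. Conversely, let $g(x)\in Z$, and let $F\in\cF_x$ be the trivial line bundle. Since $J$ kills $\Phi\overline F$, the map $\cO\to\overline F$ factors through $E$, and so $E_x\neq0$. Thus $g^{-1}Z$ is closed. By symmetry, $g$ is a homeomorphism.

\step{Step 6: functions}
Let $V\subseteq Y$ and $U\subseteq g^{-1}V$ be affine and open. By Step 4, $\Phi$ exhibits $\Par_nU$ as a quotient of $\Par_nV$. So $\cO(V)$ maps to the center of $\Par_nU$, which is $\cO(U)$. These maps make $g$ a morphism of ringed spaces. It is a morphism of schemes, because a function vanishes at $g(x)$ exactly when it kills $\Phi\overline F$, hence exactly when its image vanishes at $x$.

A morphism of schemes that is a homeomorphism is affine \cite[Tag 04DE]{St}, so we can take $U=g^{-1}V$. The object $E\in\Par_nU$ corresponding to $\cO\in\Par_nV$ is a vector bundle, by Lemma~\ref{lem:local}(a), and it has full support. So $\cO(U)\to\End E=\cO(V)$ is injective. It is a left inverse of $\cO(V)\to\cO(U)$, so $g$ is an isomorphism.

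We now have $\cO(U)$-linear equivalences $\Par_nU\simeq\Par_ng(U)$, compatible with restriction. Passing to modules over \'etale $\cO(U)$-algebras and gluing, we obtain a linear equivalence. The isomorphism $g$ is unique, since it is determined by the effect of $\Phi$ on supports and on centers.
\end{proof}

\subsection{Proofs}\label{subsec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:base} we may regard $\Phi$ as a linear equivalence. It has a unique lift. If $n$ is finite, (R2) holds by Lemma~\ref{lem:presents}(b). So in all cases Proposition~\ref{prop:effective} gives an isomorphism $\phi$ of logarithmic structures, and we set $f_\Phi=(g,\phi^{-1})$. The stated properties follow from the uniqueness of $g$ and of the lift.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kfl}]
By \cite[Corollary 6.17]{TV}, the category in question is that of finitely presented sheaves on $\rt\infty X$. These are compact objects of $\Par_\infty X$, and they are closed under finite colimits. They also generate. Indeed, every object is a colimit of pullbacks from finite root stacks \cite[\S7.1]{TV}, and on a quasi-compact algebraic stack with quasi-finite separated diagonal every quasi-coherent sheaf is a filtered colimit of finitely presented ones \cite[Theorem A]{Ry}. So $\Par_\infty X$ is the ind-completion of the given category, and Theorem~\ref{thm:main} applies.
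\end{proof}

\section{Equivalences between categories of parabolic sheaves}\label{sec:all}

In this section $n=\infty$ and all logarithmic schemes are fs. Order $B\gp$ by setting $v\leq w$ when $w-v\in B$. By \cite[Theorem 7.3]{TV}, an object $E$ of $\Par_\infty Y$ amounts to the system of sheaves $E_v=\cH(\Lambda_{-v},E)$, with its maps $E_v\to E_w$ for $v\leq w$ and its isomorphisms $E_{a+v}\simeq L_a\otimes E_v$ for $a\in A\gp$.

Let $W(Y)$ be the group of automorphisms of the sheaf of ordered sets $B\gp$ that fix $0$ and commute with translation by $A\gp$. The axioms of a parabolic sheaf involve only the order and these translations. So each $\rho\in W(Y)$ defines a linear autoequivalence $\rho_*$, by the rule $(\rho_*E)_{\rho(v)}=E_v$.

\begin{theorem}\label{thm:all}
Let $X$ and $Y$ be quasi-separated fs logarithmic schemes. Every equivalence $\Par_\infty X\to\Par_\infty Y$ is isomorphic to
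\[
E\longmapsto\cL\otimes\rho_*f_*E
\]
for a unique isomorphism $f\colon X\to Y$, a unique $\rho\in W(Y)$, and a unique $\cL\in\operatorname{Pic}(\rt\infty Y)$.
\end{theorem}

\begin{proof}
Let $\gamma_v\in\cG(\cO,\Lambda_v)$ be the tautological arrow. For $v\leq w$, call $|\gamma_w\gamma_v^{-1}|\colon\Lambda_v\to\Lambda_w$ the transition map. A section $m=(a,\tau)$ of $M\gp$ gives isomorphisms $\tau\colon\Lambda_{a+v}\simeq\Lambda_v$, and
\begin{equation}\label{eq:period}
\tau\circ\gamma_{a+v}=\gamma_v\circ m.
\end{equation}
The formula $\rho^\dagger(v)=-\rho(-v)$ defines an involution of $W(Y)$. By Yoneda's lemma, a linear autoequivalence $\Phi$ is isomorphic to $\rho_*$ if and only if there are isomorphisms $\iota_v\colon\Lambda_{\rho^\dagger(v)}\simeq\Phi\Lambda_v$ compatible with restriction, with the transition maps and with the maps $\tau$.

\step{Existence}
The lift of $\cL\otimes-$ is the evident one, and it acts trivially on $M$. So, by Theorem~\ref{thm:main}, we may assume that $X=Y$, $f_\Phi=\id$ and $\Phi\cO=\cO$. Write $\wt\Phi\gamma_v=(r(v),\iota_v)$; then $r(0)=0$. Proposition~\ref{prop:effective}(a), applied to $\gamma_w\gamma_v^{-1}$, shows that $r$ preserves the order and that the $\iota_v$ respect the transition maps. Applying $\wt\Phi$ to \eqref{eq:period} and using $\wt\Phi m=m$, we see that $r(a+v)=a+r(v)$ and that the $\iota_v$ respect the maps $\tau$. The map $r$ depends only on the isomorphism class of $\Phi$, and its formation is compatible with composition. So $\Phi^{-1}$ provides an order-preserving inverse. Thus $r\in W(Y)$ and $\Phi\simeq(r^\dagger)_*$.

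\step{Uniqueness}
Take $\Phi=\rho_*$, and identify $\Phi\Lambda_v$ with $\Lambda_{\rho^\dagger(v)}$. This functor sends short transition maps to short transition maps. Locally, any $v$ is joined to $0$ by a zigzag of these. So Lemma~\ref{lem:lift} gives $\wt\Phi\gamma_v=\gamma_{\rho^\dagger(v)}$, and then $\wt\Phi m=m$ by \eqref{eq:period}. Hence $f_\Phi=\id$ and $r=\rho^\dagger$. For a general functor $\Phi$ as in the statement we thus recover $f=f_\Phi$, then $\cL=\Phi\cO$, and finally $\rho$.
\end{proof}

Say that an extremal ray of $P_\QQ$ \emph{splits} if it is not in the linear span of the other extremal rays.

\begin{proposition}\label{prop:W}
Let $Y$ be the logarithmic point with monoid $P$ over an algebraically closed field. Then $W(Y)$ is a product of copies of the group of increasing bijections of $\QQ\cap[0,1]$, one for each ray that splits.
\end{proposition}

\begin{proof}
Let $v_i\in P$ generate the extremal rays, and let $\rho\in W(Y)$. The order interval $[a,a+v_i]$ is a segment, and $\rho$ carries it onto $[\rho(a),\rho(a)+v_i]$. So $\rho(a+cv_i)=\rho(a)+\varphi_i(a,c)v_i$ for all $c\in\QQ$, where $\varphi_i(a,1)=1$. Computing $\rho(a+cv_i+c'v_j)$ in two ways gives $\varphi_i(a+c'v_j,c)=\varphi_i(a,c)$ for $j\neq i$.

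If $v_i$ does not split, $\varphi_i$ is therefore independent of $a$. It is then additive in $c$, and so equals $c$. If $v_i$ splits, the other rays span a facet, with primitive form $\ell_i$, and $\varphi_i$ depends on $a$ only through $\ell_i(a)$. Now $Q\gp$ is the direct sum of the span of the non-split rays and of the lines spanned by the split ones. We have shown that $\rho$ is the identity on the first summand, and acts by an increasing bijection $\rho_i$ of $\QQ$ on each remaining coordinate $\ell_i$. A map of this form lies in $W(Y)$ exactly when each $\rho_i$ fixes $0$ and commutes with translation by $\ell_i(P\gp)=\ZZ$.
\end{proof}

\section{The exact range of reconstruction from root stacks}\label{sec:range}

Consider the following property of a pair of logarithmic schemes.
\begin{itemize}
\item[$(*)$] For every equivalence $\Theta\colon\rt nY\to\rt nX$ there is a unique pair consisting of an isomorphism $f\colon Y\to X$ and a $2$-isomorphism $\rt nf\simeq\Theta$.
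\end{itemize}

\begin{theorem}\label{thm:finite}
Let $2\leq n<\infty$.
\begin{enumeratea}
\item If all the monoids $A_x$ of $X$ are $n$-rigid, then $(*)$ holds for every fs $Y$.
\item If a sharp fs monoid $P$ is not $n$-rigid, there is a local artinian $X$ with characteristic monoid $P$ such that $(*)$ fails for $Y=X$.
\end{enumeratea}
\end{theorem}

\begin{theorem}\label{thm:nonfine}
Let $n=\infty$, and let $P$ be a sharp saturated monoid. The following are equivalent, where $X$ and $Y$ range over the logarithmic schemes with local charts by $P$.
\begin{enumeratea}
\item $P$ is uniformly archimedean.
\item $(*)$ holds for all $X$ and $Y$.
\item $\rt\infty X\simeq\rt\infty Y$ implies $X\simeq Y$.
\item For quasi-separated $X$ and $Y$, $\Par_\infty X\simeq\Par_\infty Y$ implies $X\simeq Y$.
\end{enumeratea}
More generally, $(*)$ holds for any two $\infty$-admissible logarithmic schemes.
\end{theorem}

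\begin{example}
The proof of Lemma~\ref{lem:presents}(b) shows that $P$ is $n$-rigid as soon as all $\ell_i$ are less than $n$ on the irreducible elements and on the degrees of the relations. So $\NN^r$ and $\langle x,y,z,w\mid x+y=z+w\rangle$ are $n$-rigid for every $n\geq2$.

For $m\geq2$, let $P_m=\langle x,y,z\mid x+y=mz\rangle$. Its facet forms send $x$, $y$, $z$ to $(m,0)$, $(0,m)$, $(1,1)$. So the $P_m$ are pairwise non-isomorphic, $b(P_m)=m+1$, and $P_m$ is $n$-rigid for $n>m$. For $n\leq m$, the algebra $C$ of the logarithmic point with monoid $P_m$ is
\[
k[x,y,z]/(xy,x^n,y^n,z^n),
\]
with generators of degrees $(1,0)$, $(-1,m)$, $(0,1)$ in $(\ZZ/n)^2$. Hence the logarithmic points with monoids $P_m$ and $P_{m+n}$ have the same $n$-th root stack. So $P_m$ is $n$-rigid exactly when $n>m$, and no finite $n$ works for all logarithmic schemes.
\end{example}

\subsection{Sufficiency}
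We prove $(*)$ when $n<\infty$ and all $A_x$ are $n$-rigid, and when $n=\infty$ and both $X$ and $Y$ are $\infty$-admissible. In both cases the abelianization of $\Gamma(S_x)$ is $B_x\gp$.

In the local model, $\Spec C\to\Spec R$ is integral and surjective, and its geometric fibers are orbits. So the open substacks of $\rt nX$ correspond to the open subsets of $X$. Since $\pi_*\cO=\cO_X$, an equivalence $\Theta$ lies over a unique isomorphism of the underlying schemes. We identify these and write $Y=X'$. Then $\Phi=\Theta^*$ is a linear equivalence that preserves tensor products.

The triples $(v,v',\eta)$, with $v\in B\gp$, $v'\in(B')\gp$ and $\eta\colon\Lambda'_{v'}\simeq\Phi\Lambda_v$, form a sheaf of abelian groups under tensor product. For $s\in S_x$ the morphism $\Phi(t^s)$ is short, and Lemma~\ref{lem:lift} turns it into a triple $(s,s',\eta_s)$. By the uniqueness in that lemma, this assignment respects every equality $s=s_1+\dots+s_j$ in $S_x$. So it extends uniquely to a homomorphism
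\begin{equation}\label{eq:section}
v\longmapsto(v,\psi(v),\eta_v)
\end{equation}
on $B\gp_x$. Every section of $B\gp$ is locally a sum of weights of short morphisms and their negatives, so \eqref{eq:section} is a homomorphism of sheaves.

The formula $\wt\Phi(v,\iota)=\bigl(\psi(v),\Phi(\iota)\circ(\eta_v\otimes1)\bigr)$ defines a lift of $\Phi$. By Proposition~\ref{prop:effective}, we have $\psi(B)\subseteq B'$, each $\eta_b$ with $b\in B$ carries $t^{\psi(b)}$ to $\Phi(t^b)$, and the restriction of $(\psi,\eta)$ to $A$ is an isomorphism of logarithmic structures. Let $f\colon X'\to X$ be the resulting isomorphism. As $(B')\gp$ is torsion-free, $\psi$ is the map induced by $f$. By the definition of $\rt nX$, the family $\eta$ is then a $2$-isomorphism $\rt nf\simeq\Theta$.

Conversely, a pair as in $(*)$ gives, and is determined by, a homomorphism of the form \eqref{eq:section} that respects the sections $t^b$. By Lemma~\ref{lem:lift} it agrees with ours on each $S_x$, hence everywhere. This proves $(*)$. \qed

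\subsection{A test ring}
Let $P$ be sharp and saturated, $k$ a field, and $c\in Q$. Let $N$ be the $k[P]$-module with basis $e_g$, for $g\in I(c)$, where $t^pe_g=e_{g+p}$ if $g+p\in I(c)$, and $t^pe_g=0$ otherwise.

\begin{lemma}\label{lem:test}
The element $e_0\otimes t^q$ of $N\otimes_{k[P]}k[Q]$ is non-zero if and only if $I(q)\subseteq I(c)$.
\end{lemma}

\begin{proof}
If $g=a-b\in I(q)\smallsetminus I(c)$, with $a,b\in P$, then
\[
e_0\otimes t^q=e_{-b}\otimes t^{q+b}=t^ae_{-b}\otimes t^{q-g}=0.
\]
If $I(q)\subseteq I(c)$, consider the bilinear form sending $(e_g,t^{q'})$ to $1$ when $g+q'=q$, and to $0$ otherwise. It is $k[P]$-balanced, because $g+p+q'=q$ forces $g+p\in I(q)\subseteq I(c)$. It takes the value $1$ on $(e_0,t^q)$.
\end{proof}

Form the square-zero extension $R_0=k[P]\oplus N$, and set $\varepsilon=e_0$. With the evident chart $P\to R_0$, we have $\varepsilon^2=0$ and
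\begin{equation}\label{eq:epsilon}
\varepsilon t^q\neq0\text{ in }C\iff I(q)\subseteq I(c).
\end{equation}

For finite $n$ we can achieve \eqref{eq:epsilon} over an artinian ring. The $q$ with $I(q)\not\subseteq I(c)$ form a finitely generated ideal of $Q$. So all the corresponding tensors already vanish in $N_0\otimes k[Q]$, for some finitely generated submodule $N_0\subseteq N$ containing $e_0$. The module $N_0$ is finite-dimensional, and is killed by a power $(P^+)^j$ of the ideal generated by $P^+$. Then $R=k[P]/(P^+)^j\oplus N_0$ is a local artinian ring with characteristic monoid $P$, for which \eqref{eq:epsilon} holds.

\subsection{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Only (b) remains. Set $S=S(P)$ and $X=\Spec R$, with $R$ as above; the field $k$ and the element $c$ are chosen below.

Suppose that a function $\delta\colon Q\to k$ satisfies
\begin{equation}\label{eq:delta}
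\begin{aligned}
\delta(a+b)&=\delta(a)+\delta(b)&&\text{if }\fl{a+b}\leq\fl c,\\
\delta(p)&=0&&\text{if }p\in P\text{ and }\fl p\leq\fl c.
\end{aligned}
\end{equation}
By \eqref{eq:floor} and \eqref{eq:epsilon}, the rule $t^q\mapsto(1+\varepsilon\delta(q))t^q$ defines a graded $R$-algebra automorphism $\sigma_\delta$ of $C$, hence an autoequivalence of $\rt nX$. Suppose that the latter is isomorphic to some $\rt nf$. Then there are an automorphism $\psi$ of $Q$ and a homomorphism $u\colon Q\gp\to R^\times$ with $\sigma_\delta(t^q)=u(q)t^{\psi(q)}$. Reducing to the residue field and using Lemma~\ref{lem:local}(c), we see that $\psi$ fixes the irreducible elements, so $\psi=\id$. Since $t^s$ is a basis of its graded piece for $s\in S$, we obtain
\begin{equation}\label{eq:u}
\sigma_\delta(t^q)=u(q)t^q\quad(q\in Q),\qquad u(s)=1+\varepsilon\delta(s)\quad(s\in S).
\end{equation}

\step{Case 1: $S$ does not generate the group $Q\gp$}
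Take $c=0$, and choose a finite prime field $k$ with a non-zero homomorphism $\delta\colon Q\gp\to k$ vanishing on $S$. Then $u=1+\varepsilon\delta$ is a non-trivial homomorphism $Q\gp\to R^\times$, and $u(q)t^q=t^q$ for all $q$. The rule $p\mapsto u(p)p$ defines an automorphism $f$ of the logarithmic structure, and $u$ defines a $2$-isomorphism $\rt nf\simeq\id$. This pair is not the identity pair, so uniqueness fails in $(*)$.

\step{Case 2: $S$ generates $Q\gp$, and \textup{(R1)} fails}
The finitely generated group $\Gamma(S)^{\mathrm{ab}}$ is the direct sum of $Q\gp$ and a non-zero group. So, for some finite prime field $k$, there is a homomorphism $\Gamma(S)\to k$ that does not factor through $Q\gp$. Let $\delta$ be the resulting function on $S$, extended by zero to $Q$. It satisfies \eqref{eq:delta} with $c=0$. If \eqref{eq:u} held, $u$ would take values in $1+k\varepsilon\simeq k$, and would extend $\delta|_S$ to a homomorphism on $Q\gp$. This is impossible, so existence fails in $(*)$.

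\step{Case 3: $S$ generates $Q\gp$, and \textup{(R2)} fails}
Let $T\neq Q$ be a submonoid containing $S$ and satisfying \eqref{eq:division}. Choose $c\in Q\smallsetminus T$ with $\fl c$ minimal. Let $k$ be any field, and let $\delta$ be the indicator function of $Q\smallsetminus T$.

We check \eqref{eq:delta}. Let $\fl{a+b}\leq\fl c$. If $a,b\in T$, all three terms vanish. Otherwise, say $a\notin T$. By minimality $\fl a=\fl{a+b}=\fl c$. Since $\fl a+\fl b\leq\fl{a+b}$, we get $b\in S$, and then $a+b\notin T$ by \eqref{eq:division}. So the first condition holds. If $p\in P^+$ and $\fl p\leq\fl c$, then $\fl{p/n}$ is strictly smaller than $\fl p$. Hence $p/n\in T$, and so $p\in T$.

If \eqref{eq:u} held, $u$ would be trivial on $S$, hence trivial. But $\sigma_\delta(t^c)=t^c+\varepsilon t^c\neq t^c$. So existence fails again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonfine}]
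The last assertion has been proved. Together with Theorem~\ref{thm:main}, it shows that (a) implies (b), (c) and (d). Suppose that (a) fails. We construct non-isomorphic separated $X$ and $Y$, with local charts by $P$, such that $\rt\infty X\simeq\rt\infty Y$. This contradicts each of (b), (c) and (d).

Let $F\subseteq Q$ be the set of $q$ such that $q/m$ is short for some $m$. It is closed under taking summands and positive rational multiples. We claim that it is closed under sums. Let $a$ and $b$ be short, with $ma\in P$. If $g\in I(a+b/m)$, then $m(g-a)\in I(b)=-P$, so $g\in I(a)=-P$. Thus $a+b/m$ is short, and so is its summand $(a+b)/m$. This proves the claim.

Hence $F$ is a face of $Q$, and $F\gp$ is a $\QQ$-subspace with $F\gp\cap Q=F$. Since (a) fails, there is a $p_0\in P\smallsetminus F$. Choose a linear form $\delta\colon Q\gp\to\QQ$ that vanishes on $F$, with $\delta(p_0)=1$.

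Take $k=\QQ$ and $c=0$, and let $R$ be the localization of $R_0$ at the maximal ideal $(P^+)\oplus N$. This ideal is the annihilator of $\varepsilon$, so $\varepsilon R=k\varepsilon\neq0$. By \eqref{eq:epsilon}, $\varepsilon\delta(q)t^q=0$ for every $q\in Q$.

Let $D$ be an elliptic curve over $k$, covered by two affine opens $D_1$ and $D_2$. Let $z\in\cO(D_1\cap D_2)$ represent a non-zero class in $H^1(D,\cO)$. Let $X$ be the scheme $D_R$ with the chart $P\to R$. On $(D_1\cap D_2)_R$, the homomorphism $u(q)=1+\varepsilon\delta(q)z$ satisfies $u(q)t^q=t^q$. As in Case 1 above, it defines an automorphism $f$ of the logarithmic structure, trivial on $A$, and a $2$-isomorphism $\rt\infty f\simeq\id$. Let $Y$ be obtained by gluing the two open pieces of $X$ along $f$. Then $\rt\infty Y\simeq\rt\infty X$.

Let $x$ be a geometric point of the closed fiber. For $X$, the map $M(X)\to A_x$ is surjective, as it is at every geometric point, since there is a global chart. We show that this fails for $Y$.

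The element $p_0$ is a global section of $A$, and on $Y$ the line bundle $L_{p_0}$ has cocycle $1\pm\varepsilon z$. This bundle is non-trivial. Indeed, the map $H^1(D,\cO)\to\operatorname{Pic}D_R$ induced by $z\mapsto1+\varepsilon z$ is injective, because all global units of $D_{R/\varepsilon R}$ are constant, and so lift to $D_R$.

Suppose that a global section of $M_Y$ had image $p_0$ in $A_x$. The sheaf $A$ is constant on the connected closed fiber, so the image of this section in $A$ would agree with $p_0$ along that fiber. The two would then agree on an open neighborhood of the closed fiber, which is all of $D_R$ by properness. The section would thus trivialize $L_{p_0}$, a contradiction. Hence $X\not\simeq Y$.
\end{proof}

\begin{thebibliography}{FMS19}

\bibitem[Ant16]{An} B.~Antieau, \emph{A reconstruction theorem for abelian categories of twisted sheaves}, J. Reine Angew. Math. \textbf{712} (2016).

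\bibitem[AS12]{AS} S.~Artstein-Avidan and B.~A. Slomka, \emph{Order isomorphisms in cones and a characterization of duality for ellipsoids}, Selecta Math. \textbf{18} (2012).

\bibitem[Bra13]{Br} M.~Brandenburg, \emph{Rosenberg's reconstruction theorem (after Gabber)}, arXiv:1310.5978.

\bibitem[BV12]{BV} N.~Borne and A.~Vistoli, \emph{Parabolic sheaves on logarithmic schemes}, Adv. Math. \textbf{231} (2012), 1327--1363.

\bibitem[CG15]{CG} J.~Calabrese and M.~Groechenig, \emph{Moduli problems in abelian categories and the reconstruction theorem}, Algebr. Geom. \textbf{2} (2015); arXiv:1310.6600.

\bibitem[FMS19]{FMS} E.~Faber, G.~Muller, and K.~E. Smith, \emph{Non-commutative resolutions of toric varieties}, Adv. Math. \textbf{351} (2019); arXiv:1805.00492.

\bibitem[Gab62]{Ga} P.~Gabriel, \emph{Des cat\'egories ab\'eliennes}, Bull. Soc. Math. France \textbf{90} (1962), 323--448.

\bibitem[IO26]{IO} D.~Ito and N.~Olander, \emph{Bondal--Orlov reconstruction for tame stacks with trivial generic stabilizer}, arXiv:2609.28867.

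\bibitem[Pen24]{Pe} F.~Peng, \emph{Equivalences of derived categories of sheaves on tame stacks}, arXiv:2405.19676.

\bibitem[Ryd15]{Ry} D.~Rydh, \emph{Noetherian approximation of algebraic spaces and stacks}, J. Algebra \textbf{422} (2015), 105--147.

\bibitem[Sta]{St} The Stacks Project Authors, \emph{Stacks project}, \url{https://stacks.math.columbia.edu}.

\bibitem[TV18]{TV} M.~Talpo and A.~Vistoli, \emph{Infinite root stacks and quasi-coherent sheaves on logarithmic schemes}, Proc. Lond. Math. Soc. \textbf{116} (2018); arXiv:1410.1164.

\bibitem[VK11]{VK} M.~Von Korff, \emph{$F$-signature of affine toric varieties}, arXiv:1110.0552.

\end{thebibliography}

\end{document}
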